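\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\aaa}{\mathbb A}
\newcommand{\laz}{\mathbb L}
\newcommand{\smk}{\mathbf{Sm}_k}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\row}{\rightarrow}
\newcommand{\fp}{\langle p\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

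\begin{document}

\title{Symmetric Operations and Cyclic Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a geometric construction of Vishik's Symmetric operations in algebraic cobordism for all primes, over a field of characteristic zero. (Previously this was known only for $p=2$.) To a projective morphism $f:Y\row X$ of smooth varieties we attach the stack $H_p(f)$ of non-constant maps from Kummer schemes $\{x^p=s\}$ to the fibers of $f$. It is proper over $X$, and for $p=2$ it is the relative Hilbert square. We prove that the Symmetric operations of $[f]$, including the non-additive one, are the push-forwards of the powers of a tautological divisor class on $H_p(f)$. The equality holds without inverting $p$. As applications, we lift the additive Symmetric operations to cobordism with supports, and show that on an immersion they are determined by the $p$-tuple points.
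\end{abstract}

\tableofcontents

\section{Introduction}

The Symmetric operations of A.~Vishik are unstable operations in the algebraic cobordism $\Omega^*$ of Levine--Morel \cite{LM}. They divide by ``formal $p$'' the difference between the $p$-th power and the Steenrod operation of Quillen \cite{Qu}. Since $\Omega^*(X)$ may have $p$-torsion, the quotient contains information which stable operations do not see. It is the main tool in the work of Vishik \cite{ACML} and Sechin \cite{Se} on the structure of $\Omega^*(X)$.

For $p=2$ these operations were found in \cite{so2} as characteristic classes of Hilbert squares. For odd $p$ no analogue of this construction was available. The classification of unstable operations in \cite{SU} and \cite{PO} was developed in order to get around this difficulty, and it produced Symmetric operations for all primes \cite{SPso}. That construction prescribes an operation on products of projective spaces and extends it by induction on dimension. It does not say which geometric object represents the value on a given cycle $[Y\row X]$. Two obstacles to a geometric approach are pointed out in \cite[Introduction and Subsection 6.4]{SU}. One needs a substitute for the Hilbert square, and one has to check that a construction involving $p$-th powers respects the double point relations. The present article removes both.

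A {\it Kummer cover} of a scheme $S$ is given by a line bundle $L$ and a section $s$ of $L^{\otimes p}$, which is allowed to vanish. It is the subscheme $D=\{x^p=s\}$ of the total space of $L$. The {\it cyclic Hilbert scheme} $H_p(f)$ of a morphism $f:Y\row X$ classifies Kummer covers together with a nowhere constant map from $D$ to the fibers of $f$. For $p>2$ it is a Deligne--Mumford stack whose stabilizers have order less than $p$. When $f$ is smooth, it compactifies the quotient of $(Y\times_X\dots\times_XY)\backslash Y$ by the cyclic group, and its boundary is the bundle of projectivized $(p-1)$-jets of Green--Griffiths \cite{GG}. In general it carries a virtual class $[H_p(f)]$. Here is our main result (see Theorem \ref{MAIN}):

\begin{theorem}
Let $p$ be a prime, and $\Phi^{q(t)}$, $q(t)\in\laz[[t]]$, be the Symmetric operations for the representatives $-1,\ldots,-(p-1)$ of the non-zero residues modulo $p$. Let $f:Y\row X$ be a projective morphism of smooth quasi-projective varieties. Then $\pi:H_p(f)\row X$ is proper, and
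$$
\Phi^{q(t)}([f])=\pi_*\big(q(c_1(L))\cdot[H_p(f)]\big)\quad\text{in}\quad\Omega^*(X)[\tfrac{1}{(p-1)!}].
$$
\end{theorem}

The number $(p-1)!$ is already inverted in the definition of $\Phi$. On the geometric side it accounts for the stabilizers.

The right hand side lives over the image of $f$, and more precisely over its multiple points. This gives two consequences (see Theorems \ref{supports} and \ref{immersions}):

\begin{theorem}
Let $X'$ be a closed subscheme of a smooth quasi-projective variety $X$, and $q(0)=0$. Then $\Phi^{q(t)}$ lifts to a homomorphism $\Omega_*(X')\row\Omega_*(X')[\frac{1}{(p-1)!}]$.
\end{theorem}

\begin{theorem}
If $f$ is unramified and its geometric fibers have fewer than $p$ points, then $\Phi^{q(t)}([f])=0$ for every $q$ with $q(0)=0$.
\end{theorem}

For $p=2$ the last statement is the vanishing on embeddings from \cite{so2}.

With rational coefficients the main formula is a case of the wall-crossing formula of Kalkman \cite{Ka}, so the issue is $p$-torsion. The uniqueness theorem of \cite{SU} takes care of it, once we know that the right hand side depends only on the cobordism class. To prove this we turn a double point relation into an equality between the classes of two smooth {\it subvarieties} of a cellular variety, at the cost of adding the same cycle to both sides. On a cellular variety the cyclic power of a subvariety can be controlled directly.

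The scope of the result is limited. It describes known operations geometrically, and does not strengthen the classification theorem of \cite{SU}. We treat only characteristic zero and the one choice of representatives above.

Cyclic powers were used by tom Dieck \cite{tD} and Quillen \cite{Qu} in complex cobordism, by Brosnan \cite{Br} for Chow groups, and by Rost \cite{Ro} in his degree formula. Power operations in $MGL$ now follow from the norms of Bachmann--Hoyois \cite{BH}, see also Tausendpfund \cite{Ta}. These constructions concern \'etale Kummer covers. The division by $p$ comes from allowing the cover to degenerate.

Section \ref{tools} collects the facts about orbifolds which are used in the main text.

\section{Algebraic Cobordism and Symmetric operations}

\subsection{Main definitions}

The base field $k$ has characteristic zero, and $\smk$ is the category of smooth quasi-projective varieties over it. We fix a prime $p$ and set $N=(p-1)!$ and $A_*=\Omega_*[1/N]$. We write $F$ for the universal formal group law over the Lazard ring $\laz$, $[m](t)$ for its $m$-series, $\fp=[p](t)/t$, and $\omega$ for its invariant form with $\omega(0)=dt$. The top Chern class is denoted by $e$. We use the refined pull-backs of \cite[Subsection 6.6]{LM}. A {\it cycle} on $X$ is a projective morphism $f:Y\row X$ with $Y$ smooth and equidimensional.

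We will need three known results.

\begin{theorem}[Levine--Pandharipande, {\cite[Theorem 1]{LP}}]
\label{DPR}
The group $\Omega_*(X)$ is the group completion of the monoid of cycles modulo the following double point relations. Let $\mathcal Y\row X\times\pp^1$ be a cycle whose fiber $Y_\infty$ is a smooth divisor, and whose fiber over $0$ is a union of smooth divisors $Y_1,Y_2$ meeting transversally. Let $Y_3$ be the bundle $\pp(O\oplus O(Y_1))$ over $Y_1\cap Y_2$. Then
$$[Y_\infty]+[Y_3]=[Y_1]+[Y_2].$$
\end{theorem}

\begin{proposition}[{\cite[Proposition 3.3.1]{LM}}]
\label{moving}
For a closed embedding $X_1\row X$ in $\smk$, the group $\Omega_*(X)$ is generated by cycles transversal to it.
\end{proposition}

\begin{theorem}[Vishik, {\cite[Theorem 5.1]{SU}}]
\label{uniq}
An additive operation $\Omega^n\row A^m$ on $\smk$ which vanishes on products of projective spaces is zero.
\end{theorem}

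Let $T=\mathbb G_m$, and let $L$ be its standard character. For a quasi-projective scheme $V$ with a linearized $T$-action we put
$$V_m=(V\times(\aaa^m\backslash0))/T,\qquad A_*^T(V)=A_*([V/T])=\lim_mA_*(V_m),$$
see \cite{EG}, \cite{HM}. This is a module over $\laz[[t]]$, where $t=c_1(L)$. Projective push-forwards and refined pull-backs are defined level by level. If the stack $[V/T]$ is a quasi-projective scheme, we get its usual cobordism.

\subsection{Steenrod and Symmetric operations}

Let $\rho=L^{-1}\oplus\dots\oplus L^{-(p-1)}$. The Steenrod operation $\St:\Omega^*\row A^*((t))$ is the multiplicative operation with
$$\St(c_1(M))=c_1(M)\prod_{j=1}^{p-1}F\big(c_1(M),[-j](t)\big)$$
for line bundles $M$. By the Riemann--Roch theorem of Panin \cite{Pa}, for a cycle $f$ with virtual tangent bundle $T_f$,
\begin{equation}
\label{RR}
\St([f])=f_*\big(e(T_f\otimes\rho)^{-1}\big).
\end{equation}

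\begin{theorem}[Vishik, {\cite[Theorem 7.1]{SPso}, \cite[Section 6]{PO}}]
There is a unique operation $\Phi:\Omega^*\row A^*[t^{-1}]$ such that
$$x^p-\St(x)-\fp\cdot\Phi(x)\in tA^*(X)[[t]]\qquad\text{for all }x\in\Omega^*(X).$$
It satisfies $\Phi(x+y)=\Phi(x)+\Phi(y)+C(x,y)$, where $C(x,y)=\sum_{i=1}^{p-1}\frac1p\binom pi x^iy^{p-i}$.
\end{theorem}

For $q\in\laz[[t]]$ one sets $\Phi^q=\Res_{t=0}\frac{q\,\Phi\,\omega}{t}$. These operations determine $\Phi$. Since $\fp$ is invertible over $\qq$, we have
\begin{equation}
\label{ratPhi}
\Phi^q(x)=\Res_{t=0}\frac{q(t)\,(x^p-\St(x))\,\omega}{[p](t)}\qquad\text{in }\Omega^*(X)\otimes\qq.
\end{equation}

\section{Cyclic Hilbert schemes}

\subsection{The space $W(Y)$}

Consider the finite flat map from $\mathbb D=\spec k[x]$ to $\aaa=\spec k[s]$ given by $s=x^p$. Let $T$ act on these lines with weights $1$ and $p$. The stack $[\aaa/T]$ classifies Kummer covers.

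\begin{definition}
For a quasi-projective scheme $Y$, let $W(Y)$ be the Weil restriction of $Y\times\mathbb D$ along $\mathbb D\row\aaa$. Its points are pairs $(s,\phi:\mathbb D_s\row Y)$. Let $c_Y:Y\times\aaa\row W(Y)$ be the closed embedding of constant maps, $W^\circ(Y)$ be its complement, and $H_p(Y)=[W^\circ(Y)/T]$.
\end{definition}

The functor $W$ preserves fiber products, open embeddings and closed embeddings. If $Y$ is smooth of dimension $d$, then $W(Y)$ is smooth of relative dimension $pd$ over $\aaa$ (see \cite[Subsection 7.6]{BLR}), and $c_Y$ has normal bundle $T_Y\otimes\rho$. In this case the fiber over $s=0$ is the jet scheme $J(Y)$, which is a $T$-equivariant tower of affine bundles over $Y$. So $A^*_T(J(Y))=A^*(Y)[[t]]$. If $k$ contains the $p$-th roots of unity, then
\begin{equation}
\label{generic}
[W(Y)_{s\neq0}/T]=[Y^p/\mu_p],
\end{equation}
where $\mu_p$ permutes the factors cyclically. The push-forward of the $0$-cycle $[\mathbb D_s]$ defines a $T$-invariant affine morphism $W(Y)\row\Sym^pY$.

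\begin{proposition}
\label{proper}
The stack $H_p(\pp^n)$ is a smooth proper Deligne--Mumford stack with projective coarse space. Its stabilizers have order less than $p$ and act faithfully on $L$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. Then $\Sym^p\pp^n$ is covered by the symmetric powers of complements of hyperplanes. The preimage of such an open set is $W(\aaa^n)$. Writing $\phi=\phi_0+\phi_1x+\dots+\phi_{p-1}x^{p-1}$, we identify it with a representation of $T$, where $s$ has weight $p$ and $\phi_j\in\aaa^n$ has weight $-j$. Setting $s=1$ identifies the $T$-invariant functions on it with the $\mu_p$-invariant functions on $(\aaa^n)^p$. So the affine quotient is finite over $\Sym^p\aaa^n$.

The open set $W^\circ(\aaa^n)$ is given by $(\phi_1,\ldots,\phi_{p-1})\neq0$. It is both the stable and the semistable locus for the linearization $L^{-1}$. A point of it with $s\neq0$ has trivial stabilizer, as $p$ is prime. A point with $s=0$ and $\phi_j\neq0$ has stabilizer inside $\mu_j$. Hence $H_p(\pp^n)$ is proper over $\Sym^p\pp^n$, and $L^{-N}$ descends to a relatively ample bundle on the coarse space.
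\end{proof}

\subsection{The classes $\Psi^q(f)$}

Let $f:Y\row X$ be a cycle on a smooth variety. Put
$$W(f)=W(Y)\times_{W(X)}(X\times\aaa),\qquad [W(f)]=c_X^![W(Y)]\in A_*^T(W(f)).$$
Let $H_p(f)$ be the quotient of $W(f)\cap W^\circ(Y)$ by $T$, and $[H_p(f)]$ be the restriction of $[W(f)]$. A closed embedding $Y\subset X\times\pp^n$ makes $H_p(f)$ a closed substack of $X\times H_p(\pp^n)$. So $\pi:H_p(f)\row X$ is proper. Proposition \ref{push} provides a push-forward $\pi_*$ in the theory $A_*$, which does not depend on the embedding.

\begin{definition}
$\Psi^q(f)=\pi_*\big(q(t)\cdot[H_p(f)]\big)\in A^*(X)$.
\end{definition}

If $f$ factors through a closed subscheme $X'\subset X$, the same formula gives a class $\Psi^q_{X'}(f)\in A_*(X')$. For a smooth closed subvariety $Z$ of a smooth variety $U$ we also put
$$P(Z)=[W(Z)\row W(U)]\in A_T^*(W(U)).$$

The statements below are equalities in the theory $A_*$. They can be checked over $k(\mu_p)$, since the degree of this extension is invertible in $\zz[1/N]$ and our constructions commute with it. (For $\Phi$ this follows from its uniqueness.) So from now on {\it we assume that $\mu_p\subset k$}.

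\begin{proposition}
\label{props}
\begin{itemize}
\item[$(1)$] The classes $P(Z)$ and $\Psi^q(f)$ commute with pull-backs along morphisms transversal to $Z$ and to $f$, respectively.
\item[$(2)$] Let $U\row X$ be a cycle factoring through $X'$, and $Z\subset U$ be smooth and closed. Then $\Psi^q_{X'}(Z\row X)$ depends only on $P(Z)\in A_T^*(W(U))$.
\item[$(3)$] $c_U^*P(Z)=\St([Z])$ in $A^*_T(U\times\aaa)=A^*(U)[[t]]$.
\item[$(4)$] $\Psi^q(f_1\sqcup f_2)=\Psi^q(f_1)+\Psi^q(f_2)+q(0)\,C([f_1],[f_2])$. If $q(0)=0$, then $\Psi^q_{X'}$ is additive.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The functor $W$ takes a transversal square to a cartesian square of smooth varieties of the expected dimensions. This gives the statement for $P$. If $g:X_1\row X$ is transversal to $f$, and $f_1$ is the base change of $f$, then
$$[W(f_1)]=c_{X_1}^!W(g)^![W(Y)]=g^!c_X^![W(Y)]=g^![W(f)].$$
It remains to apply Proposition \ref{push}.

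(2) The push-forward of $[W(Z\row X)]$ to $W(U\row X)$ is $c_X^!P(Z)$. Restrict it to non-constant maps and apply Proposition \ref{push}.

(3) The intersection of $W(Z)$ with $U\times\aaa$ is $Z\times\aaa$, with excess bundle $N_{Z\subset U}\otimes\rho$. Compare the excess intersection formula with (\ref{RR}).

(4) Let $Y^{(i)}$ be the source of $f_i$. The stack $H_p(f_1\sqcup f_2)$ is the disjoint union of $H_p(f_1)$, $H_p(f_2)$, and the stack of maps which meet both $Y^{(1)}$ and $Y^{(2)}$. The last one lies over $s\neq0$, because $\mathbb D_0$ is connected. By (\ref{generic}) it consists, for each $0<i<p$, of $\frac1p\binom pi$ copies of the fiber product over $X$ of $i$ factors $Y^{(1)}$ and $p-i$ factors $Y^{(2)}$. On these schemes $L$ is trivial, and the virtual class is the refined pull-back along the diagonal $X\row X^p$.
\end{proof}

\section{From cellular varieties to $\smk$}

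In this section we prove the main result.

\begin{theorem}
\label{MAIN}
For every $X\in\smk$, every cycle $f$ on $X$, and every $q\in\laz[[t]]$,
$$\Psi^q(f)=\Phi^q([f])\quad\text{in }A^*(X).$$
\end{theorem}

Call a variety $U$ {\it standard} if it is the total space of a vector bundle over a product of projective spaces. A {\it linear subvariety} $\Lambda\subset U$ is the preimage of a product of linear subspaces. A standard variety is paved by affine spaces whose closures are linear. The classes of these closures are the monomials in the hyperplane classes, and form an $\laz$-basis of $\Omega^*(U)$.

\begin{proposition}
\label{key}
Let $U$ be standard, and $Z_1,Z_2\subset U$ be smooth closed subvarieties of the same dimension with $[Z_1]=[Z_2]$ in $\Omega^*(U)$. Then $P(Z_1)=P(Z_2)$.
\end{proposition}

\begin{proof}
Let $z=P(Z_1)-P(Z_2)$. By Proposition \ref{props}(3), $c_U^*z=0$.

\begin{lemma}
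\label{etale}
The restriction of $z$ to $\{s\neq0\}$ is zero.
\end{lemma}

\begin{proof}
At level $m$ this open set is $(U^p\times E_m)/\mu_p$, where $E_m=\aaa^m\backslash0$. Let $\tr$ be the push-forward to it from $A^*(U^p\times E_m)=A^*(U^p)$. The variety $E_m/\mu_p$ is the $\mathbb G_m$-torsor of $O(p)$ over $\pp^{m-1}$, so
$$A^*(U\times E_m/\mu_p)=A^*(U)[[t]]/([p](t),t^m).$$
We have $\tr(1)=\fp$. Indeed, a Kummer cover is a divisor in the projective completion of $L$, linearly equivalent to $p$ times the zero section. By Quillen's formula for projective bundles (\cite[Subsection 7.1]{SU}) its class is
$$\Res_{v=0}\frac{[p](F(v,t))\,\omega(v)}{v\cdot F(v,t)}=\fp.$$

Stratify $U^p$ by the $\mu_p$-orbits of products of cells. Such an orbit either consists of $p$ distinct products, or is the $p$-th power of one cell, on which $\mu_p$ acts linearly. By localization and homotopy invariance we can write, at level $m$,
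$$z=\sum_\Lambda a_\Lambda(t)P(\Lambda)+\tr(y),\qquad a_\Lambda\in A^*(k)[t],\quad y\in A^*(U^p),$$
where $\Lambda$ runs over the closures of cells. Restricting to the diagonal we get
$$\sum_\Lambda a_\Lambda\St([\Lambda])\in(\fp,t^m)\cdot A^*(U)[[t]].$$
In the monomial basis the matrix of the elements $\St([\Lambda])$ is triangular. Its diagonal entries are powers of $\prod_j[-j](t)$, which is $t^{p-1}$ times a unit. Hence $t^ca_\Lambda\in(\fp,t^m)$, with $c$ independent of $m$. Since $A^*(k)$ has no $p$-torsion, $t$ is not a zero divisor modulo $\fp$. So $a_\Lambda\in(\fp,t^{m-c})$.

By the projection formula, at level $m-c$ we now have $z=\tr(y')$ for some $y'\in A^*(U^p)$. Let $\sigma$ generate $\mu_p$. Pulling back to $U^p\times E_{m-c}$ gives
$$\sum_{i=0}^{p-1}\sigma^iy'=[Z_1]^{\times p}-[Z_2]^{\times p}=0.$$
But $A^*(U^p)$ is a permutation module over a torsion-free ring. Hence $y'$ is in the image of $1-\sigma$, and $\tr(y')=0$. As $m$ is arbitrary, the Lemma follows.
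\end{proof}

Let $j:J(U)\row W(U)$ be the inclusion of the divisor $s=0$. By Lemma \ref{etale}, at level $m$ we have $z=j_*y$ with $y\in A^*(U)[t]/t^m$. Restricting to the constant jets we obtain $[p](t)\,y=0$. Since $[p](t)=pt+\ldots$ and $A^*(U)$ is torsion-free, $y$ is divisible by $t^{m-1}$. So $z$ vanishes at level $m-1$, for every $m$.
\end{proof}

Proposition \ref{key} deals with subvarieties, while the term $Y_3$ of a double point relation is not embedded. The next lemma bridges this gap.

\begin{lemma}
\label{embed}
Let $U$ be standard, $h:\mathcal Y\row U$ be a morphism in $\smk$, and $V_1,V_2$ be cycles on $U$ of the same dimension with $[V_1]=[V_2]$. Then there are a cycle $R\row U$ transversal to $h$, and closed embeddings over $U$
$$V_1\sqcup R\hookrightarrow U\times\pp^n,\qquad V_2\sqcup R\hookrightarrow U\times\pp^n,$$
whose images have the same class in $\Omega_*(U\times\pp^n)$.
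\end{lemma}

\begin{proof}
We work in $\Omega_*(U)\otimes_\laz\Omega_*(\pp^\infty)$, the union of the groups $\Omega_*(U\times\pp^n)$. A globally generated line bundle $M$ on a smooth projective variety $V$ gives a class $\langle V,M\rangle\in\Omega_*(\pp^\infty)$. It is determined by the push-forwards of the powers of $c_1(M)$ to $\laz$. If $M_0$ is very ample, it follows that $\langle V,M\otimes M_0^i\rangle$ is a polynomial function of $i\geq0$. So, for large $r$,
\begin{equation}
\label{difference}
\langle V,M\rangle-\langle V,O\rangle=\sum_{i=1}^r(-1)^{i-1}\binom ri\big(\langle V,M\otimes M_0^i\rangle-\langle V,M_0^i\rangle\big).
\end{equation}
All the bundles on the right are very ample.

Choose any closed embeddings of $V_1$ and $V_2$ into $U\times\pp^n$ over $U$. The difference $d$ of their classes has zero push-forward to $U$. Since $\Omega_*(\pp^n)$ is free on the linear subspaces, $d$ is an integral combination of the classes
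$$[\Lambda]\times\big(\langle V\times\pp^l,O_{\pp^l}(1)\rangle-\langle V\times\pp^l,O\rangle\big),$$
where $\Lambda$ is linear and $V$ is smooth projective. By Bertini's theorem we can choose each $\Lambda$ transversal to $h$. By (\ref{difference}), $d=\sum_a([\iota_a']-[\iota_a])$, where $\iota_a$ and $\iota'_a$ are two closed embeddings over $U$ of the same variety $R_a$ of the form $\Lambda\times V\times\pp^l$.

Put $R=\bigsqcup R_a$. Embed it next to $V_1$ by the $\iota_a$, and next to $V_2$ by the $\iota'_a$. To make the pieces disjoint, increase $n$ and place them over disjoint linear subspaces of $\pp^n$. This does not change their classes.
\end{proof}

\begin{proposition}
\label{invariance}
Let $X$ be smooth, $X'\subset X$ be closed, and $\mathcal Y\row X'\times\pp^1$ define a double point relation. Then there is a cycle $R'$ on $X'$ such that, for all $q$,
$$\Psi^q_{X'}(Y_\infty\sqcup Y_3\sqcup R')=\Psi^q_{X'}(Y_1\sqcup Y_2\sqcup R').$$
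\end{proposition}

\begin{proof}
The bundles $O(Y_1)$ and $O(Y_2)$ are differences of very ample ones. So they are pulled back from line bundles $M_1,M_2$ on a product $B$ of four projective spaces. Let $U$ be the total space of $M_1\oplus M_2\oplus(M_1\otimes M_2)$. The equations of $Y_1,Y_2,Y_\infty$ define a morphism $h:\mathcal Y\row U$, which misses the zero section $B$.

Let $U_1,U_2,U_\infty\subset U$ be the three coordinate divisors, and $U_3$ be the bundle $\pp(O\oplus M_1)$ over $U_1\cap U_2$. Then $h$ is transversal to each $U_i$, and pulls it back to $Y_i$.

Put $a=c_1(M_1)$, $b=c_1(M_2)$, $\bar a=[-1](a)$, and write $F(a,b)=a+b+ab\,G(a,b)$. By Quillen's formula the class of $\pp(O\oplus M_1)$ is the power series $\frac1a+\frac1{\bar a}=-G(a,\bar a)$. Hence
$$[U_\infty]+[U_3]-[U_1]-[U_2]=ab\,\big(G(a,b)-G(a,\bar a)\big).$$
The series in brackets is divisible by $F(a,b)$, and $ab\,F(a,b)$ is the class of the zero section. So there are cycles $B_1,B_2$ on $U$, factoring through $B$, such that
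$$V_1=U_\infty\sqcup U_3\sqcup B_1\qquad\text{and}\qquad V_2=U_1\sqcup U_2\sqcup B_2$$
have the same class.

Apply Lemma \ref{embed} to $V_1,V_2$, and then Proposition \ref{key} to the standard variety $U\times\pp^n$. We get $P(V_1\sqcup R)=P(V_2\sqcup R)$. Pull this back along $h\times id$, and put $R'=R\times_U\mathcal Y$. The cycles $B_i$ pull back to empty ones. By Proposition \ref{props}(1), the subvarieties $Y_\infty\sqcup Y_3\sqcup R'$ and $Y_1\sqcup Y_2\sqcup R'$ of $\mathcal Y\times\pp^n$ have the same class $P$. As $\mathcal Y\times\pp^n$ is projective over $X'$, Proposition \ref{props}(2) finishes the proof.
\end{proof}

It remains to compare the two sides on products of projective spaces.

\begin{lemma}
\label{point}
Let $V$ be a product of projective spaces. Then in $\laz\otimes\qq$,
$$\Psi^q(V\row\spec k)=\Res_{t=0}\frac{q(t)\,([V]^p-\St([V]))\,\omega}{[p](t)}.$$
\end{lemma}

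\begin{proof}
If $V$ is a point, both sides are zero, so let $\dim V>0$. We use the identification $\Omega^*\otimes\qq=\CH^*\otimes\laz\otimes\qq$ of \cite[Theorem 4.1.28]{LM}. Under it $c_1^\Omega=\exp_F(c_1^{\CH})$, and push-forwards are twisted by the multiplicative class $\Td$ of the series $v/\exp_F(v)$. In particular, $t=\exp_F(u)$ and $\omega=du$, where $u=c_1^{\CH}(L)$.

The push-forward of Proposition \ref{push} becomes $y\mapsto\int_{H_p(V)}y\cdot\Td(T_{W(V)})$, since this formula is correct on the classes pushed forward from smooth projective varieties. Apply Proposition \ref{wall} to $z=q(t)\Td(T_{W(V)})$. The class $t$ is torsion on $[V^p/\mu_p]$, so the first term is
$$\frac{q(0)}{p}[V]^p=\Res_{t=0}\frac{q(t)\,[V]^p\,\omega}{[p](t)}.$$
In the second term $\Td(\mathcal N)/e^{\CH}(\mathcal N)=1/e^\Omega(\mathcal N)$, and $e^\Omega(\mathcal N)=[p](t)\cdot e^\Omega(T_V\otimes\rho)$. By (\ref{RR}) this term is the residue of $q(t)\St([V])\,\omega/[p](t)$.
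\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Both sides are $\laz$-linear in $q$ and vanish when $q$ is divisible by a high power of $t$. So it is enough to treat $q=t^m$ and cycles of a fixed codimension $n$. Put
$$\delta(f)=\Psi^q(f)-\Phi^q([f]).$$
By Proposition \ref{props}(4), $\delta$ is additive. By Proposition \ref{invariance} it respects the double point relations. So, by Theorem \ref{DPR}, it defines homomorphisms $\Omega^n(X)\row A^{pn+m}(X)$.

By Proposition \ref{props}(1) these commute with smooth pull-backs. By the same statement and Proposition \ref{moving}, they commute with pull-backs along closed embeddings. Every morphism in $\smk$ is a composition of these two kinds, so $\delta$ is an additive operation.

By Theorem \ref{uniq} we may now assume that $X$ is a product of projective spaces. Then $A^*(X)$ is torsion-free, and we can tensor with $\qq$. The space $\Omega^*(X)\otimes\qq$ is spanned by the cycles $f:V\times\Lambda\row X$, with $\Lambda$ linear and $V$ a product of projective spaces. By Proposition \ref{props}(3), the class $[W(f)]$ pushes forward to $\St([\Lambda])$ on $X\times W(V)$. Here $\St([\Lambda])$ is a power series in $t$ with constant term $[\Lambda]^p$. Hence, by Lemma \ref{point},
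$$\Psi^q(f)=\Res_{t=0}\frac{q\,\St([\Lambda])\,([V]^p-\St([V]))\,\omega}{[p](t)}
=\Res_{t=0}\frac{q\,([f]^p-\St([f]))\,\omega}{[p](t)}.$$
By (\ref{ratPhi}) this is $\Phi^q([f])$. Thus $\delta=0$.
\end{proof}

\section{Applications}

\subsection{Operations with supports}

An operation on $\smk$ preserves the {\it image} of $\Omega_*(X')$ in $\Omega^*(X)$. The geometric construction acts on the group $\Omega_*(X')$ itself.

\begin{theorem}
\label{supports}
Let $X'$ be a closed subscheme of $X\in\smk$, and $q(0)=0$. Then $f\mapsto\Psi^q_{X'}(f)$ defines a homomorphism $\Omega_*(X')\row A_*(X')$. It commutes with push-forwards along inclusions $X'\subset X''$ of closed subschemes of $X$,and for $X'=X$ it is $\Phi^q$.
\end{theorem}

\begin{proof}
The function $\Psi^q_{X'}$ is additive by Proposition \ref{props}(4). So $R'$ can be cancelled in Proposition \ref{invariance}, and Theorem \ref{DPR} applies. The remaining statements follow from Proposition \ref{push} and Theorem \ref{MAIN}.
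\end{proof}

\subsection{Multiple points of immersions}

Let $f:Y\row X$ be an unramified cycle. The tuples of $p$ pairwise distinct points form an open and closed subscheme of $Y\times_X\dots\times_XY$. Let $M_p(f)$ be its quotient by $\mu_p$, and $L$ be the line bundle associated with this $\mu_p$-torsor. Then $M_p(f)$ is open and closed in $H_p(f)$, and so has a virtual class.

\begin{theorem}
\label{immersions}
If $f$ is unramified and $q(0)=0$, then
$$\Phi^q([f])=\pi_*\big(q(c_1(L))\cdot[M_p(f)]\big).$$
In particular, this class is zero if all geometric fibers of $f$ have fewer than $p$ points.
\end{theorem}

\begin{proof}
The fibers of $f$ contain no non-constant jets. So $H_p(f)$ lies over $s\neq0$, and is the quotient by $\mu_p$ of the scheme of non-constant tuples $(y_i)_{i\in\zz/p}$ in the fibers. The partition of $\zz/p$ defined by the equalities $y_i=y_j$ is locally constant on this scheme, because the diagonal of $f$ is open and closed.

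Since $p$ is prime, only two partitions are invariant under a non-trivial translation: the one with a single block, and the one with $p$ blocks. So outside $M_p(f)$ the group permutes the open and closed pieces freely. There the torsor is trivial, and $q(c_1(L))=0$. Now apply Theorem \ref{MAIN}.
\end{proof}

\begin{example}
Let $f:Y\row X$ be a $\mu_p$-torsor, and $\lambda$ be the first Chern class of the associated line bundle. The components of the $p$-fold fiber product correspond to functions $\zz/p\row\zz/p$ modulo constants. Those preserved by the cyclic permutation correspond to linear functions. On the quotient of the others $L$ is trivial. So, for $q(0)=0$,
$$\Phi^q([f])=\sum_{a=1}^{p-1}q([a](\lambda)).$$
For $q=t^{p-1}$ the image of this class in $\CH^{p-1}(X)/p$ is $-\lambda^{p-1}$, which is non-zero for $X=(\aaa^p\backslash0)/\mu_p$. Thus the bound in Theorem \ref{immersions} is sharp. All the Landweber--Novikov operations of positive degree vanish on $[f]$, because $f$ is \'etale.
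\end{example}

\section{Basic tools}
\label{tools}

\subsection{Push-forwards from orbifolds}

Fix $n\geq1$ and write $H=H_p(\pp^n)$. Let $K_1,K_2$ be quotients by $T$ of quasi-projective $T$-schemes over $W^\circ(\pp^n)$. Since $H$ is smooth, the refined pull-back along the diagonal gives a product
$$A_*(K_1)\otimes A_*(K_2)\row A_*(K_1\times_HK_2).$$
It commutes with projective push-forwards and refined pull-backs in each variable, and $1\in A^0(H)$ is its unit. This is \cite[Theorem 6.6.6]{LM}, applied at every level.

The covering in the next lemma is of Bloch--Gieseker type \cite{BG}.

\begin{lemma}
\label{cover}
There are a projective scheme $S$, a finite morphism $g:S\row H$, and a class $\varepsilon\in A_*(S)$ with $g_*\varepsilon=1$.
\end{lemma}

\begin{proof}
By Proposition \ref{proper}, $L^N$ descends to the projective coarse space $\overline H$. Write it as a difference of two very ample bundles, and consider the corresponding map $\overline H\row\pp^a\times\pp^b$. Pull back the endomorphism of $\pp^a\times\pp^b$ which raises all coordinates to the $N$-th power. We get a finite flat cover $\overline H{}'\row\overline H$, and a line bundle $M$ on it with $M^N\cong L^N$.

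Let $S$ be the $\mu_N$-torsor over $H\times_{\overline H}\overline H{}'$ of compatible isomorphisms $M\cong L$. The stabilizers act faithfully on $L$ and trivially on $M$. So $S$ is an algebraic space finite over $\overline H$, hence a projective scheme. It is finite and flat over the irreducible stack $H$, and its degree is a power of $N$.

Resolving the components of $S$, lift its fundamental cycle to $\varepsilon_0\in A_*(S)$. At each level $g_*\varepsilon_0-\deg g$ vanishes at the generic point, and so is nilpotent (\cite[Statement 5.2]{so2}). Hence $g_*\varepsilon_0$ is invertible. Take $\varepsilon=(g_*\varepsilon_0)^{-1}\cdot\varepsilon_0$.
\end{proof}

\begin{proposition}
\label{push}
Let $X'$ be quasi-projective, $K\subset X'\times H$ be a closed substack, and $\pi:K\row X'$ be the projection. There is a unique homomorphism $\pi_*:A_*(K)\row A_*(X')$ such that $\pi_*h_*=(\pi h)_*$ for every projective morphism $h:S'\row K$ from a scheme projective over $X'$. It commutes with push-forwards along closed embeddings of $K$ and of $X'$, and with refined pull-backs in $X'$.
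\end{proposition}

\begin{proof}
The fiber product $S\times_HK$ is a closed subscheme of $X'\times S$. Define $\pi_*z$ as the push-forward of $\varepsilon\cdot z\in A_*(S\times_HK)$ to $X'$.

If $z=h_*y$, this is the push-forward of $\varepsilon\cdot y\in A_*(S\times_HS')$. The image of the latter class on $S'$ is $g_*\varepsilon\cdot y=y$, and so $\pi_*h_*y=(\pi h)_*y$. Every $z$ is the push-forward of $\varepsilon\cdot z$, which gives uniqueness. The compatibilities follow from those of the product.
\end{proof}

The characterization above does not mention the embedding of $K$, so $\pi_*$ does not depend on it.

\subsection{The residue formula}

The following statement is a case of the formula of Kalkman \cite{Ka}. We include a direct proof. All Chow groups here have rational coefficients, and $u=c_1^{\CH}(L)$.

\begin{proposition}
\label{wall}
Let $V$ be a product of projective spaces of dimension $d>0$. Identify it with the variety of constant jets in $W(V)$, whose normal bundle is $\mathcal N=L^p\oplus(T_V\otimes\rho)$. Then, for $z\in\CH^*_T(W(V))$,
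$$\int_{H_p(V)}z=\int_{[V^p/\mu_p]}z-\Res_{u=0}\int_V\frac{z|_V}{e(\mathcal N)}\,du.$$
\end{proposition}

\begin{proof}
Only the component of $z$ of degree $pd$ contributes. Let $y$ be the $pd$-th power of an ample class on $\Sym^pV$, pulled back to $W(V)$. Its restriction to $\{s\neq0\}$ spans $\CH^{pd}([V^p/\mu_p])=\qq$. So it is enough to treat $z=y$ and $z=j_*z'$, where $j:J(V)\row W(V)$ and $z'\in\CH^*(V)[u]$.

For $z=y$ the first two integrals agree, since the two stacks are birational and proper over $\Sym^pV$. The residue is zero because $pd>d$.

For $z=j_*z'$ the second integral is zero, and $z|_V/e(\mathcal N)=z'/e(T_V\otimes\rho)$. The first integral is $\int_Ez'$, where $E=[(J(V)\backslash V)/T]$. The projection $\theta:E\row V$ is a bundle of weighted projective stacks of dimension $r-1$, with $r=(p-1)d$. So it suffices to show that
$$\theta_*(z')=-\Res_{u=0}\frac{z'\,du}{e(T_V\otimes\rho)}.$$
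Both sides are $\CH^*(V)$-linear. Both vanish on the multiples of $e(T_V\otimes\rho)$, which is the class of $V$ in $J(V)$. This class is a polynomial in $u$ of degree $r$ with leading coefficient $(-1)^rN^d$. Finally, both sides vanish on $u^i$ for $i<r-1$, and take the value $(-1)^{r-1}N^{-d}$ on $u^{r-1}$.
\end{proof}

\end{document}
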